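# Brown–Ravenhall dissolution: the bound states of a Dirac–Coulomb atom become resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the unprojected Dirac–Coulomb Hamiltonian of $N\ge2$ electrons and a point nucleus, for large speed of light $c$. We prove that every discrete Schrödinger level dissolves into non-real resonances. We expand these resonances through order $c^{-4}$, for levels of any degeneracy. The first correction is the Breit–Pauli matrix. The ground state of a helium-like ion has width $\pi^2c^{-4}\langle\delta(x_1-x_2)\rangle+o(c^{-4})$.

## 1. Introduction

Fix $N\ge2$ and $Z>0$, and let $\mathcal H=\bigwedge^NL^2(\mathbb R^3;\mathbb C^4)$. Write $\mathbb C^4=\mathbb C^2\otimes\mathbb C^2$. The first factor has basis $L,S$ (large and small), and the second carries the Pauli matrices $\sigma$. The Dirac matrices are $\beta=\mathrm{diag}(1,-1)$ and $\alpha=\rho\sigma$, where $\rho$ exchanges $L$ and $S$. Put
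$$K=\sum_j\alpha_j\cdot p_j,\qquad \mathcal N=\sum_j\frac{1-\beta_j}2,\qquad V=-\sum_j\frac Z{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|}.$$
With the rest energy subtracted, the Dirac–Coulomb Hamiltonian on $H^1$ is
$$H=T-2c^2\mathcal N,\qquad T=cK+V.$$
Let $\Pi$ project onto $\mathcal N=0$, and let $Q=1-\Pi$. The Schrödinger operator is $h=\frac12p^2+V$ on $\Pi\mathcal H$, where $p^2=\sum_jp_j^2$. Put $\Sigma=\inf\sigma_{\rm ess}(h)$.

### Previous results

Brown and Ravenhall [2] argued in 1951 that $H$ has no bound states, because each level couples to a continuum containing negative-energy electrons. Dereziński [4], following Jeziorski, posed the spectral theory of $H$ as a list of open problems.

- For $N=2$, the preprint of Okaji, Kalf and Yamada [8] announces essential self-adjointness, essential spectrum $\mathbb R$, and absence of eigenvalues. Deckert and Oelker [3] found a gap in its self-adjointness proof. We use nothing from [8].
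- Deckert and Oelker constructed a self-adjoint extension for $N=2$ with a *bounded* external potential.
- Resonances have been computed numerically by complex rotation [9]. There are also formal real expansions in powers of $c^{-2}$, for example [12].
- The Breit–Pauli correction is rigorous for one electron [11, Ch. 6]. Meng [7] proved it for Dirac–Fock theory with a regular nuclear potential.

I know of no earlier proof that the resonances exist, and no earlier determination of their width.

### Results

We do not assume essential self-adjointness. The dilations $(U_\theta u)(x)=e^{3N\theta/2}u(e^\theta x)$ satisfy $U_\theta TU_\theta^{-1}=e^{-\theta}T$.

A **realization** is a self-adjoint extension $\widetilde T$ of $T$ in a Hilbert space $\widetilde{\mathcal H}\supseteq\mathcal H$, together with a strongly continuous unitary extension of the group $U_\theta$ satisfying $U_\theta\widetilde TU_\theta^{-1}=e^{-\theta}\widetilde T$. We set $\mathcal N=1$ on $\widetilde{\mathcal H}\ominus\mathcal H$ and again write $H=\widetilde T-2c^2\mathcal N$.

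Realizations always exist (Lemma 3). If $T$ is essentially self-adjoint, its closure is one. **Resonances** are the poles of $\langle f,(H-z)^{-1}g\rangle$, continued from $\operatorname{Im}z>0$, where $f,g$ are entire vectors for $U_\theta$.

A *distance* $d$ means one of the functions $|x_j|$, $|x_i-x_j|$. We say that $u$ has *finite Coulomb energy* if $\int|u|^2/d<\infty$ for every distance. This holds for all $u\in H^{1/2}$.

**Theorem 1 (dissolution).** Let $I\subset(-\infty,\Sigma)$ be a compact interval. There is $c_0$ such that for $c\ge c_0$:

(a) No realization has eigenvalues or singular continuous spectrum in $I$.

(b) For $E\in I$, the equation $H\Psi=E\Psi$ has no non-zero distributional solution $\Psi\in\mathcal H$ of finite Coulomb energy.

For an eigenvalue $E_0<\Sigma$ of $h$, define two Hermitian forms on $\mathcal E=\ker(h-E_0)$:
$$\mathsf B(\psi)=-\frac18\sum_j\|p_j^2\psi\|^2+\frac18\langle\psi,(\Delta V)\psi\rangle+\frac14\sum_j\langle\psi,\sigma_j\cdot(\nabla_jV\times p_j)\psi\rangle,$$
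$$\mathsf D(\psi)=\sum_{i<j}\langle\psi,\delta(x_i-x_j)\psi\rangle.$$
The Breit–Pauli form $\mathsf B$ is defined by mollifying $V$ and taking the limit.

**Theorem 2 (resonances).** For large $c$, exactly $\dim\mathcal E$ resonances lie near $E_0$, counted with multiplicity. They are the eigenvalues of an operator on $\mathcal E$ of the form
$$E_0+\frac{\mathsf B}{c^2}+\frac{\pi\log c}{c^4}\,\mathsf D+\frac1{c^4}\Big(\mathsf C-\frac{i\pi^2}2\mathsf D\Big)+o(c^{-4}).$$
Here $\mathsf C$ is Hermitian and depends neither on $c$ nor on the realization. The error is uniform over realizations.

By Theorem 1, all these resonances have negative imaginary part, even when $\mathsf D=0$. For $N=2$ and $Z>1$, the ground state of $h$ is simple and its spatial part is continuous and strictly positive. Hence $\mathsf D>0$, and the resonance $z_c$ has width
$$-2\operatorname{Im}z_c=\pi^2c^{-4}\langle\delta(x_1-x_2)\rangle\,(1+o(1)).$$

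For $N=2$, the absence of eigenvalues in Theorem 1 overlaps with the announcement in [8]. The case $N\ge3$, absolute continuity and Theorem 2 go beyond it. We do not prove essential self-adjointness or exclude eigenvalues outside $I$, and $c_0$ is not explicit.

### Method

We use the key idea of Meng [7]: lift Schrödinger states by kinetic balance,
$$\mathcal S\psi=\psi+\frac1{2c}K\psi,$$
and renormalize them with their overlap matrix. Meng controls the error variationally, which is not available here. Instead, complex dilation [1] makes the mass term dissipative.

The decay comes from the sphere $|x_i-x_j|=1/(2c^2)$, where the repulsion equals the rest energy of the pair. The corrected lift has a pole there, whose residue gives the width. A true eigenfunction would be holomorphic across that sphere, and we show that this forces it to vanish.

## 2. Complex dilation and the non-relativistic limit

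Constants are independent of $c\ge1$ and of the realization. Hardy's inequality, applied once or twice, gives
$$\|u/d\|\le C\|u\|_{H^1},\qquad \|u/(dd')\|\le C\|u\|_{H^2}\quad(d\ne d').\tag{2.1}$$

**Lemma 3.** Let $T_1$ be the restriction of $T^*$ to functions of finite Coulomb energy. There is a realization with $\widetilde T\supset T_1$.

*Proof.* Choose cutoffs $\xi_\delta\to1$ that vanish where some $d\le\delta$ and satisfy $|\nabla\xi_\delta|\le C\sum_d d^{-1}1_{d\le2\delta}$. For $u\in D(T_1)$ we have $K(\xi_\delta u)\in L^2$. Since $K$ is self-adjoint on its maximal domain,
$$|\operatorname{Im}\langle\xi_\delta^2u,T_1u\rangle|\le Cc\int|\nabla\xi_\delta||u|^2\to0.$$
Thus $T_1$ is a symmetric, dilation-covariant extension of $T$.

Consider the strongly continuous positive-definite functions $A:\mathbb R\to\mathcal B(\mathcal H)$ with
$$A(t)u=u+i\int_0^tA(s)T_1u\,ds\qquad(u\in D(T_1)).\tag{2.2}$$
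This convex set is non-empty: compress the unitary group of a self-adjoint extension of $T_1\oplus(-T_1)$. Its elements satisfy $\|A(t)\|\le1$ and are strongly equicontinuous by (2.2). It is therefore compact for pointwise weak operator convergence.

The commuting continuous affine maps $A\mapsto U_\theta A(e^\theta\,\cdot)U_\theta^{-1}$ preserve the set. The Markov–Kakutani theorem gives a common fixed point $A$. By Naimark's dilation theorem, $A(t)$ is the compression of a unitary group $e^{it\widetilde T}$ on the closed span of the vectors $e^{it\widetilde T}u$, $u\in\mathcal H$.

Testing against these vectors shows that (2.2) holds with $e^{it\widetilde T}$ in place of $A(t)$. Hence $\widetilde T\supset T_1$. By the fixed-point property, the maps $e^{it\widetilde T}u\mapsto e^{ie^{-\theta}t\widetilde T}U_\theta u$ preserve inner products. They define the required extension of $U_\theta$. ∎

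In particular, Theorem 1(b) follows from Theorem 1(a).

For complex $\theta$ put
$$H_\theta=e^{-\theta}\widetilde T-2c^2\mathcal N,\qquad h_\theta=\tfrac12e^{-2\theta}p^2+e^{-\theta}V.$$
Choose a closed disc $\mathcal O$, centred on $\mathbb R$, with $I$ (or $E_0$) in its interior. We require that it miss $[\Sigma,\infty)$ and that its boundary miss $\sigma(h)$. Fix an interior point $z_0$ with $\operatorname{Im}z_0>0$.

Fix a small $\vartheta>0$ such that $\operatorname{Im}(e^{i\varphi}z_0)>0$ for $|\varphi|\le\vartheta$. By standard dilation analyticity ([1]; [10, §XIII.10]) we may also assume the following for $|\operatorname{Im}\theta|<2\vartheta$. The spectrum of $h_\theta$ in $\mathcal O$ consists of the eigenvalues of $h$. They are semisimple, with eigenvectors $\psi_\theta=U_\theta\psi$ that are holomorphic with values in $H^2$.

**Convention.** In Sections 2 and 3 we usually suppress $\theta=\pm i\vartheta$. Formulas are read with $\psi$, positions, distances and momenta replaced by $\psi_\theta$, $e^\theta x$, $e^\theta d$ and $e^{-\theta}p$.

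For $\phi\in\Pi H^2$, direct calculation gives
$$(H-z)\mathcal S\phi=(h-z)\phi+\frac1{2c}(V-z)K\phi+\frac12QK^2\phi.\tag{2.3}$$
Let $R(z)=(H_\theta-z)^{-1}$, $R^0(z)=(h_\theta-z)^{-1}\Pi$ and $\Lambda=\Pi+cQ$.

**Proposition 4.** For large $c$, uniformly on compact subsets of $\mathcal O\setminus\sigma(h)$,
$$\|R(z)-R^0(z)\|\le C/c,\qquad \|\Lambda R(z)\Lambda\|\le C.\tag{2.4}$$
For $f\in\mathcal H$ we have $\|\Lambda R(z)\Lambda f-G(z)f\|\to0$, where
$$G(z)=(1+\tfrac12K)R^0(z)(1+\tfrac12K)-\tfrac12\mathcal N^{-1}Q.$$

*Proof.* Take $\theta=i\vartheta$; for the other sign use $\bar z_0$. For some $\delta>0$,
$$-\operatorname{Im}\langle u,e^{i\vartheta}(H_\theta-z_0)u\rangle=2c^2\sin\vartheta\,\langle u,\mathcal Nu\rangle+\operatorname{Im}(e^{i\vartheta}z_0)\|u\|^2\ge\delta\|\Lambda u\|^2.\tag{2.5}$$
The adjoint satisfies the corresponding bound. So $R(z_0)$ exists and $\|\Lambda R(z_0)\Lambda\|\le1/\delta$. In particular $R(z_0)Q=O(1/c)$.

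Apply $R(z_0)$ to (2.3) with $\phi=R^0(z_0)f$. The last two terms of (2.3) lie in $\operatorname{Ran}Q$ and are $O(\|f\|)$. This proves (2.4) at $z_0$. For other $z$, use
$$R(z)=R(z_0)\big[1-(z-z_0)R(z_0)\big]^{-1},$$
$$R(z)=R(z_0)+(z-z_0)R(z_0)^2+(z-z_0)^2R(z_0)R(z)R(z_0).$$

For the last claim, we may take $f$ to be a Schwartz function, since $G(z)$ is bounded. Put
$$\phi=R^0(z)(1+\tfrac12K)f,\qquad \chi=\tfrac12K\phi-\tfrac12\mathcal N^{-1}Qf.$$
Then
$$(H-z)(\phi+\chi/c)=\Lambda f+QK\chi+c^{-1}(V-z)\chi.$$
Applying $\Lambda R(z)$ gives $\Lambda R(z)\Lambda f=\phi+\chi+O(1/c)$. ∎

Consequently the spectrum of $H_\theta$ in $\mathcal O$ is discrete. Its Riesz projections around the eigenvalues of $h$ are within $O(1/c)$ of those of $h_\theta$.

**Lemma 5.** For large $c$, the resonances in $\mathcal O$ are the eigenvalues of $H_{i\vartheta}$. The real ones are the eigenvalues of $H$, and $H$ has no singular continuous spectrum in $\mathcal O$. If $H\Psi=E\Psi$ with $E\in\mathcal O$, then $\Psi\in D(U_\theta)$ and $H_\theta\Psi_\theta=E\Psi_\theta$ for $\theta=\pm i\vartheta$.

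*Proof.* This is the argument of [1]. For entire vectors $f,g$ and $z$ near $z_0$,
$$\langle f,(H-z)^{-1}g\rangle=\langle f_{\bar\theta},(H_\theta-z)^{-1}g_\theta\rangle\qquad(0\le\operatorname{Im}\theta\le\vartheta).$$
Indeed, the right side exists by the computation (2.5), is holomorphic in $\theta$, and does not depend on $\operatorname{Re}\theta$. At $\theta=i\vartheta$ it continues the left side meromorphically to $\mathcal O$. This identifies the resonances and excludes singular continuous spectrum.

By self-adjointness, a pole at a real point $E$ is simple, and
$$\langle f,1_{\{E\}}(H)g\rangle=\langle f_{\bar\theta},\mathsf P_Eg_\theta\rangle,$$
where $\mathsf P_E$ is the Riesz projection of $H_\theta$. Entire vectors form a core for the self-adjoint operator $U_{i\vartheta}$, so $U_\theta1_{\{E\}}(H)g=\mathsf P_Eg_\theta$.

Thus $1_{\{E\}}(H)$ has finite rank, and every eigenvector equals $1_{\{E\}}(H)g$ for some entire $g$. Simplicity of the pole gives $H_\theta\mathsf P_E=E\mathsf P_E$. The case $\theta=-i\vartheta$ is the same. ∎

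## 3. Proof of Theorem 2

Write $(u,v)=\langle u_{-i\vartheta},v_{i\vartheta}\rangle$. The operators $H,K,V,\mathcal N$ are symmetric for this pairing.

Call $u$ *regular* if $u_\theta$ is the $L^2$-holomorphic continuation of $U_\theta u_0$ to $|\operatorname{Im}\theta|<2\vartheta$. For regular $u,v$, the quantities $(u,v)$ and $(u,G(z)v)$ equal their values at $\theta=0$.

Let $\psi\in\mathcal E$. Sums below run over pairs $i<j$. In each summand,
$$r=|x_i-x_j|,\qquad n=(x_i-x_j)/r,\qquad W=1/r,\qquad M=\alpha_i-\alpha_j,$$
and $\psi_{ij}$ is the projection of $\psi$ onto the spin singlet of the pair. Since $\sigma_j\psi_{ij}=-\sigma_i\psi_{ij}$,
$$M(1-\rho_i\rho_j)\psi_{ij}=0,\qquad (M\cdot\xi)^2\psi_{ij}=2|\xi|^2(1+\rho_i\rho_j)\psi_{ij}\quad(\xi\in\mathbb R^3).\tag{3.1}$$

### 3.1 The singularity at a collision

**Lemma 6.** The function $v=\frac18QK^2\psi+\frac14\sum\rho_i\rho_jW\psi_{ij}$ is holomorphic in $\theta$ with values in $H^1$.

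*Proof.* It is holomorphic in $L^2$, so a locally uniform $H^1$ bound suffices. We use a Jastrow factor, as in [6]. Let $\tau$ be smooth, equal to $t$ near $t=0$ and constant for large $t$. Put
$$\mathcal J=-Z\sum_k\tau(|x_k|)+\tfrac12\sum_{i<j}\tau(|x_i-x_j|).$$
With $\omega=e^\theta$ written explicitly, $\phi=e^{-\omega\mathcal J}\psi_\theta$ solves
$$\Delta\phi=-2\omega\nabla\mathcal J\cdot\nabla\phi+\big[\omega(2V-\Delta\mathcal J)-\omega^2|\nabla\mathcal J|^2-2\omega^2E_0\big]\phi.$$
The coefficients are bounded and have gradients $O(1+\sum1/d)$. By (2.1) they multiply $H^1$ into itself. Hence $\phi\in H^2$, and then $\phi\in H^3$. It follows that
$$\partial_a\partial_b\psi_\theta-\omega(\partial_a\partial_b\mathcal J)\psi_\theta\in H^1.$$
Returning to our convention, we have modulo $H^1$
$$QK^2\psi=2\sum\rho_i\rho_j(\sigma_i\cdot p_i)(\sigma_j\cdot p_j)\psi\equiv\sum\rho_i\rho_jW\big[\sigma_i\cdot\sigma_j-(\sigma_i\cdot n)(\sigma_j\cdot n)\big]\psi.$$
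The bracket equals $-2$ on the singlet. The triplet part $u=\psi-\psi_{ij}$ is odd in $x_i-x_j$, by antisymmetry. The Poincaré inequality on spheres gives $\|u/r^2\|\le\|\nabla u/r\|\le C\|u\|_{H^2}$. So the triplet contribution lies in $H^1$. ∎

### 3.2 The corrected lift

Put
$$r_*=\frac1{2c^2},\qquad \widetilde W=\frac1{r-r_*},\qquad b=n\int_0^1\frac{t\,dt}{tr-r_*}.$$
At $\theta=\pm i\vartheta$ we have $|\widetilde W|+|b|\le C/(|r|+r_*)$. The matrix $\nabla b$ is symmetric, and
$$\widetilde W-W=r_*W\widetilde W,\qquad \operatorname{div}b=W\widetilde W.$$
Define the antisymmetric $H^1$ functions
$$Y=v+\frac14\sum(1-\rho_i\rho_j)\widetilde W\psi_{ij},\qquad X=-\frac i8\sum (b\cdot M)\psi_{ij},$$
$$\Phi=\mathcal S\psi+c^{-2}Y+c^{-3}X.$$
Here $Y$ lies in the sectors $\mathcal N=0,2$, and $X$ in the sector $\mathcal N=1$. Both converge in $L^2$ to regular limits $Y_\infty,X_\infty$. Moreover
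$$QY_\infty=\tfrac18QK^2\psi,\qquad Q(Y_\infty-Y)=\frac{r_*}4\sum\rho_i\rho_jW\widetilde W\psi_{ij}.\tag{3.2}$$
By (3.1), with summation over the vector index $a$,
$$KY=Kv+\frac14\sum\widetilde WK(1-\rho_i\rho_j)\psi_{ij},$$
$$KX=-\frac14\sum(1+\rho_i\rho_j)W\widetilde W\psi_{ij}-\frac i8\sum b^aKM^a\psi_{ij}.$$

By (2.3), the residual $F=(H-E_0)\Phi$ equals $c^{-1}F_1+c^{-2}F_2$, where
$$F_1=\tfrac12(V-E_0)K\psi+KY-2X+c^{-2}(V-E_0)X\in\operatorname{Ran}Q,$$
$$F_2=4c^2Q(Y_\infty-Y)+(V-E_0)Y+KX.$$
In $F_2$ the singular term $W\widetilde W\psi_{ij}$ has coefficient
$$\tfrac12\rho_i\rho_j+\tfrac14(1-\rho_i\rho_j)-\tfrac14(1+\rho_i\rho_j)=0.$$
All remaining terms of $F_1$ and $F_2$ converge in $L^2$, by (2.1) and dominated convergence. In particular $c^{-2}VX\to0$, because $c^{-2}b\to0$ boundedly. Hence
$$c^2\Lambda^{-1}F\to F_\infty\ \text{ in }L^2,\qquad F_\infty\text{ regular}.\tag{3.3}$$

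### 3.3 The energy of the lift

Below, "real" denotes a real-valued quadratic form in $\psi$ that does not depend on $c$ or on the realization.

Expand $(\Phi,(H-E_0)\Phi)$ using (2.3), (3.2) and the fact that $K$ changes the parity of $\mathcal N$. The terms containing $X$ are $c^{-4}$ times
$$(X,A)+(A,X)-2(X,X)+c^{-2}(X,(V-E_0)X),\qquad A=\tfrac12(V-E_0)K\psi+KY.$$
Their sum has a real limit, since $X$ and $A$ have regular limits. Therefore
$$\begin{aligned}(\Phi,F)={}&c^{-2}\Big[\tfrac14(K\psi,(V-E_0)K\psi)+\tfrac1{16}(QK^2\psi,QK^2\psi)\Big]\\&-4c^{-2}\big(Q(Y-Y_\infty),Q(Y-Y_\infty)\big)+c^{-4}(Y,(V-E_0)Y)+c^{-4}(\text{real}+o(1)).\end{aligned}\tag{3.4}$$

The bracket can be evaluated at $\theta=0$. It equals $\mathsf B(\psi)$, by the identities
$$(\sigma\cdot p)V(\sigma\cdot p)=\tfrac12(p^2V+Vp^2)+\tfrac12\Delta V+\sigma\cdot(\nabla V\times p)\quad\text{for each electron},$$
$$(V-E_0)\psi=-\tfrac12p^2\psi,\qquad \|QK^2\psi\|^2=4\sum\langle p_i^2\psi,p_j^2\psi\rangle.$$

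In $(Y,(V-E_0)Y)$, expand $Y$ and $V$ into their summands. Unless one pair occurs in all three factors, the potential can be moved onto $v$ or onto a factor belonging to another pair. By (2.1) these terms converge, and their sum has a real limit. The exceptional terms add up to $\frac18\sum(\psi_{ij},W\widetilde W^2\psi_{ij})$.

Different pairs in (3.2) are orthogonal, and $(1-r_*W)\widetilde W=W$. So the second line of (3.4) equals
$$c^{-4}\Big[\frac18\sum(\psi_{ij},W^2\widetilde W\psi_{ij})+\text{real}+o(1)\Big].$$

Let $\varrho_\theta(r)$ be the spherical average of $\sum\int\langle\psi_{ij,\bar\theta},\psi_{ij,\theta}\rangle$, integrated over all variables except $x_i-x_j$. By Sobolev embedding in $\mathbb R^3$ it is bounded and Hölder continuous. Also $\int|\varrho_\theta|r^2dr<\infty$. The triplet part vanishes at $r=0$, so $\varrho_\theta(0)=e^{3\theta}\mathsf D(\psi)$, first for real $\theta$ and then by continuation.

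Split
$$\widetilde W=\frac1{r+r_*}+\frac{2r_*}{r^2-r_*^2}.$$
The first part has no pole, so its contribution to $\sum(\psi_{ij},W^2\widetilde W\psi_{ij})$ can be evaluated at $\theta=0$:
$$4\pi\int_0^\infty\frac{\varrho_0(r)}{r+r_*}\,dr=8\pi\mathsf D(\psi)\log c+\text{real}+o(1).$$
After rescaling by $r_*$, the contribution of the second part tends to
$$4\pi\mathsf D(\psi)\int_0^{e^{i\vartheta}\infty}\frac{2\,dt}{t^2-1}=-4\pi^2i\,\mathsf D(\psi).$$
We conclude that
$$(\Phi,F)=c^{-2}\mathsf B(\psi)+c^{-4}\Big[\Big(\pi\log c-\frac{i\pi^2}2\Big)\mathsf D(\psi)+\text{real}+o(1)\Big].\tag{3.5}$$

### 3.4 The overlap matrix

Let $\mathsf P$ be the Riesz projection of $H_{i\vartheta}$ for a small circle centred at $E_0$. By Proposition 4, $\psi\mapsto\mathsf P\Phi$ is a bijection from $\mathcal E$ onto $\operatorname{Ran}\mathsf P$. Define matrices on $\mathcal E$ by the forms
$$\mathsf S=(\Phi,\mathsf P\Phi),\qquad \mathsf M=(\Phi,(H-E_0)\mathsf P\Phi).$$
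The resonances are the eigenvalues of $E_0+\mathsf S^{-1}\mathsf M$. From $(H-E_0)\Phi=F$ we get
$$(\Phi,R(z)\Phi)=-\frac{(\Phi,\Phi)}{z-E_0}-\frac{(\Phi,F)}{(z-E_0)^2}+\frac{(F,R(z)F)}{(z-E_0)^2}.$$

By (3.3) and Proposition 4, $c^4(F,R(z)F)$ converges boundedly on the circle to $(F_\infty,G(z)F_\infty)$. The mean of this limit over the circle is real, because $G(z)^*=G(\bar z)$ at $\theta=0$. Contour integration gives
$$\mathsf M=(\Phi,F)+c^{-4}(\text{real}+o(1)),$$
$$\mathsf S=(\Phi,\Phi)+O(c^{-4})=1+c^{-2}\mathsf S_2+o(c^{-2}).$$
Here $\mathsf S_2(\psi)=\frac14\|K\psi\|^2+2\operatorname{Re}\langle\psi,Y_\infty\rangle$, evaluated at $\theta=0$, is Hermitian. Finally, $\mathsf S^{-1}\mathsf M$ is similar to
$$\mathsf S^{-1/2}\mathsf M\mathsf S^{-1/2}=\mathsf M-\tfrac12c^{-4}(\mathsf S_2\mathsf B+\mathsf B\mathsf S_2)+o(c^{-4}).$$
Together with (3.5), this proves Theorem 2. ∎

## 4. Proof of Theorem 1

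We drop the convention of Section 2. By Lemmas 3 and 5, it remains to exclude eigenvalues. Suppose that $H\Psi=E\Psi$ with $\Psi\neq0$ and $E\in I$, along a sequence of realizations with $c\to\infty$. Constants are now uniform along this sequence.

Normalize $\max_\pm\|\Psi_{\pm i\vartheta}\|=1$. We have $\Psi_{i\vartheta}=(E-z_0)R(z_0)\Psi_{i\vartheta}$, and similarly for $-i\vartheta$. Proposition 4 and the convexity of $\varphi\mapsto\|U_{i\varphi}u\|^2$ give
$$\|\Psi_\theta\|+c\|Q\Psi_\theta\|\le C\qquad(|\operatorname{Im}\theta|\le\vartheta).\tag{4.1}$$

The vectors $\Pi\Psi_{\pm i\vartheta}$ are within $O(1/c)$ of fixed finite-dimensional spaces. So they converge along a subsequence, as does $E$. By convexity, $\Pi\Psi$ converges to some $\psi$. Since $U_{\pm i\vartheta}$ are closed, $\psi\ne0$. By (2.4), $\psi$ is an eigenfunction of $h$.

Replace $\Psi$ by its projection onto $\mathcal H$. This solves the Dirac–Coulomb equation in distributions and satisfies (4.1). We will show that $\psi$ vanishes to infinite order at $x_1=x_2$.

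### 4.1 Partial waves of a pair

Use the coordinates $x=x_1-x_2=rn$ and $y=(\frac{x_1+x_2}2,x_3,\dots,x_N)$. With $p=-i\nabla_x$, write
$$K=(\alpha_1-\alpha_2)\cdot p+K',\qquad V=1/r+V'(x,y).$$
Let $\mathcal X$ be the singular set of $V'(0,\cdot)$, a finite union of linear subspaces.

Let $\mathcal Z$ be the Fréchet space of Schwartz functions $\zeta(y)\in(\mathbb C^4)^{\otimes(N-2)}$ that vanish to infinite order on $\mathcal X$. Let $\mathcal Z_a$ consist of those for which $\theta\mapsto\zeta(e^\theta\cdot)$ extends to an entire $\mathcal Z$-valued function. Gaussian averaging in $\theta$ shows that $\mathcal Z_a$ is dense. Both spaces are stable under $\partial_y$, constant matrices, and multiplication by the Taylor coefficients of $V'$ at $x=0$.

Let $P_J$ project $L^2(S^2;\mathbb C^{16})$ onto the finite-dimensional space of total pair angular momentum at most $J$. Put $[\Psi]_\zeta(x)=\int\zeta(y)^*\Psi(x,y)\,dy$. A **partial wave** is a function of $r$ of the form
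$$u=P_J[\Psi]_\zeta,\qquad \zeta\in\mathcal Z_a,\qquad \sum_{j\ge3}\tfrac12(1-\beta_j)\zeta=k\zeta.$$
The operators $\mathcal N,\Pi,Q$ act on it through $\mathcal N=k+1-\frac12(\beta_1+\beta_2)$.

For real $\theta$ we have $e^{3\theta/2}[\Psi]_\zeta(e^\theta x)=[\Psi_\theta]_{\zeta_{\bar\theta}}(x)$, where $\zeta_\theta$ is the unitary dilate. The right side continues holomorphically in $L^2$. By (4.1) and the Paley–Wiener theorem in the variable $\log r$, each partial wave is holomorphic for $|\arg r|<\vartheta$, and
$$|u(r)|+c|Qu(r)|\le C|r|^{-3/2}.\tag{4.2}$$
All such bounds are meant on every closed subsector, with constants depending on the subsector, $\zeta$ and $J$.

Put $D_1=c\alpha_1\cdot p+c^2\beta_1$ and $D_2=-c\alpha_2\cdot p+c^2\beta_2$. The eigenvalue equation gives
$$(D_1+D_2-w)u=f,\qquad w=2c^2(1+k)-\frac1r,\qquad f=P_J[(E-V'-cK')\Psi]_\zeta.\tag{4.3}$$

The Taylor remainder $\mathcal R_m$ of $V'$ of order $m$ satisfies $\|\zeta\mathcal R_m(x,\cdot)\|_{L^2_y}\le C|x|^m$. Where $\operatorname{dist}(y,\mathcal X)\ge C|x|$, this is Taylor's theorem. Elsewhere it follows from the flatness of $\zeta$ and the uniform local square integrability of $V'(x,\cdot)$. Since $\mathcal R_m$ is homogeneous in $(x,y)$, the proof of (4.2) applies to $r^{-m}P_J[\mathcal R_m\Psi]_\zeta$. Thus for every $m$,
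$$f=cf_1+f_0+O(|r|^{m-3/2}).\tag{4.4}$$
Up to a final application of $P_J$, the terms have the following structure:

- $f_1$ is a finite sum of partial waves, each multiplied by $1$ or by a component of $\alpha_1+\alpha_2$.
- $\Pi f_1$ involves only the $Q$-parts of partial waves, since $\Pi K'\Pi=0$.
- $f_0$ is a finite sum of partial waves multiplied by polynomials in $x$ with bounded coefficients.

### 4.2 The inner region

**Proposition 7.** For all $m$ and $R$, every partial wave satisfies $|u(r)|\le Cc^{-m}|r|^{-3/2}$ for $|r|\le Rc^{-2}$.

*Proof.* Measure $x$ in units of $c^{-2}$, and put $\varepsilon=1/c$ and $g=f/c^2$. Within this proof,
$$w=2(1+k)-1/r,$$
which vanishes at $r_0=1/(2+2k)$. Equation (4.3) becomes
$$(\alpha_1-\alpha_2)\cdot p\,u=\varepsilon\big[(w-\beta_1-\beta_2)u+g\big].\tag{4.5}$$

Let $e_{1,2}=LL\pm SS$ and $e_{3,4}=SL\pm LS$, and let $|0\rangle$ be the spin singlet. With scalars $s_j,a_j$ and vectors $v_j,b_j$, write
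$$u=\sum_je_j\otimes(s_j+v_j\cdot\sigma_1)|0\rangle,\qquad g=\sum_je_j\otimes(a_j+b_j\cdot\sigma_1)|0\rangle.$$
On pairs $(s,v)$ we have
$$(\sigma_1-\sigma_2)\cdot p\,(s,v)=-2i(\operatorname{div}v,\nabla s),\qquad (\sigma_1+\sigma_2)\cdot p\,(s,v)=(0,2\operatorname{curl}v).$$
With $\eta=\varepsilon s_3$, equation (4.5) therefore reads
$$\begin{aligned}
-2i\operatorname{div}v_3&=\varepsilon(ws_1-2s_2+a_1),& -2i\nabla\eta&=\varepsilon^2(wv_1-2v_2+b_1),\\
0&=ws_2-2s_1+a_2,& 2\operatorname{curl}v_4&=\varepsilon(wv_2-2v_1+b_2),\\
-2i\operatorname{div}v_1&=w\eta+\varepsilon a_3,& -2i\nabla s_1&=\varepsilon(wv_3+b_3),\\
0&=ws_4+a_4,& 2\operatorname{curl}v_2&=\varepsilon(wv_4+b_4).
\end{aligned}\tag{4.6}$$
Taking curls and divergences of the right column gives
$$\begin{aligned}
\operatorname{curl}(wv_1)&=\varepsilon(wv_4+b_4)-\operatorname{curl}b_1,& \operatorname{curl}(wv_3)&=-\operatorname{curl}b_3,\\
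\operatorname{div}(wv_2)&=i(w\eta+\varepsilon a_3)-\operatorname{div}b_2,& \operatorname{div}(wv_4)&=-\operatorname{div}b_4.
\end{aligned}\tag{4.7}$$

Let a hat multiply the coefficient of $e_3\otimes|0\rangle$ by $\varepsilon$. Put
$$\|u\|_{R,\varphi}=\sup\{|r|^{3/2}|u(r)|:0<|r|\le R,\ |\arg r|\le\varphi\}.$$
Fix $J$, $k$, $R\ge1$ and $0<\varphi<\varphi'<\vartheta$. We claim that for small $\varepsilon$, holomorphic solutions with finite norms satisfy
$$\|\hat u\|_{R,\varphi}\le C\|\hat g\|_{2R,\varphi'}.\tag{4.8}$$

This implies the proposition. The Hermitian matrices $\alpha_1+\alpha_2$ annihilate $e_3\otimes|0\rangle$, so the hat commutes with them and with $P_J$. By (4.4) and (4.8), a bound $O(c^{-m})$ on all norms of all hatted partial waves improves to $O(c^{-m-1})$. The induction starts from the bound $O(c^3)$ given by (4.2).

We prove (4.8) in three steps.

*Step 1: a radial equation.* Eliminate $s_2,s_4$ using the two algebraic equations, and put $U=(s_1,\eta,v_1,\dots,v_4)$. It suffices to bound $U$, since division by $w$ near $r_0$ is controlled by the maximum principle.

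The divergence and tangential curl of a vector field determine its radial derivative. So (4.6) and (4.7) give a finite-dimensional system
$$rU'=\mathcal A_\varepsilon(r)U+\mathcal G.$$
The matrix $\mathcal A_\varepsilon$ is polynomial in $\varepsilon$ and holomorphic for $r\ne r_0$, including at $r=0$. Away from $r_0$, Cauchy's estimate gives $|\mathcal G|\le C|r|^{-3/2}\|\hat g\|_{2R,\varphi'}$.

At $\varepsilon=0$ and $r=0$ the system is triangular, with $w$ replaced by $-1/r$. The scalars have exponent $0$. For a vector field put
$$v=r^\lambda(A_1Y_ln+A_2\nabla_SY_l+A_3\,n\times\nabla_SY_l),$$
where $Y_l$ is a spherical harmonic. The divergence of $r^{-a}v$ and the tangential curl of $r^{-b}v$ vanish exactly when
$$(\lambda+2-a)A_1=l(l+1)A_2,\qquad (\lambda+1-b)A_2=A_1,\qquad (\lambda+1-b)A_3=0.$$
For $l=0$ only the first equation is present. Here $(a,b)$ is $(1,0)$ or $(0,1)$. Hence the eigenvalues of $\mathcal A_0(0)$ are among
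$$-1\pm\sqrt{l(l+1)},\qquad -1\pm\sqrt{l(l+1)+1}\qquad(l\ge0).$$
None has real part $-3/2$.

*Step 2: compactness.* If (4.8) fails, there is a sequence with $\varepsilon\to0$, $\|U\|_{R,\varphi}=1$ and $\|\hat g\|_{2R,\varphi'}\to0$. Choose points $r_\varepsilon$ where $|r|^{3/2}|U|\ge\frac12$.

Suppose $r_\varepsilon\to0$ along a subsequence. Then $|r_\varepsilon|^{3/2}U(r_\varepsilon t)$ has a non-zero subsequential limit, which solves $tU'=\mathcal A_0(0)U$ with $|U|\le t^{-3/2}$ on $(0,\infty)$. Step 1 excludes this.

So $r_\varepsilon$ stays away from $0$. The sequence is locally equicontinuous, by the radial equation away from $r_0$ and by holomorphy near $r_0$. A subsequence converges to a non-zero holomorphic limit with $|U|\le|r|^{-3/2}$. For real $x$ this limit satisfies
$$\nabla s_1=\nabla\eta=0,\qquad \operatorname{curl}(wv_1)=\operatorname{curl}v_2=\operatorname{curl}(wv_3)=\operatorname{curl}v_4=0,$$
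$$2\operatorname{div}v_1=\operatorname{div}(wv_2)=iw\eta,\qquad \operatorname{div}v_3=\operatorname{div}(wv_4)=0.$$
The second row of (4.6) also shows that $s_1=0$ on the sphere $r=r_0$, and that $v_1$ has zero flux through it.

*Step 3: the limit vanishes.* The constant $s_1$ is zero. The flux of $v_1$ through small spheres tends to zero, so $\eta\int_{|x|<r_0}w=0$. Since $w<0$ there, $\eta=0$. Each $v_j$ is now of one of two types:
$$v=\nabla q,\quad \operatorname{div}(w\nabla q)=0;\qquad\text{or}\qquad wv=\nabla q,\quad \operatorname{div}(w^{-1}\nabla q)=0.$$
The spherical harmonic coefficients of $q$ satisfy
$$(r^2w^{\pm1}q_l')'=l(l+1)w^{\pm1}q_l.$$

For $l=0$, the constant $r^2w^{\pm1}q_0'$ is zero. To see this, evaluate it at $r_0$ for the first type, and let $r\to0$ for the second.

For $l\ge1$, the Frobenius exponents at $0$ are $\pm\sqrt{l(l+1)}$ and $-1\pm\sqrt{l(l+1)+1}$, respectively. The bound $|v|\le r^{-3/2}$ selects the positive exponent. So the boundary term $r^2w^{\pm1}q_l'\bar q_l$ vanishes at $0$. It also vanishes at $r_0$. For the first type this is because $w(r_0)=0$. For the second, $q_l(r_0)=0$ while $w^{-1}q_l'$ is bounded. Therefore
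$$\int_0^{r_0}w^{\pm1}\big(r^2|q_l'|^2+l(l+1)|q_l|^2\big)\,dr=0,$$
and $q_l=0$. Thus $U=0$ on $(0,r_0)$, and hence everywhere. This contradiction proves (4.8). ∎

### 4.3 Propagating the smallness outwards

Let $\Delta_l=\partial_r^2+2r^{-1}\partial_r-l(l+1)r^{-2}$.

**Lemma 8.** Let $t\in\mathbb R\setminus\mathbb Z$. Suppose that $\mu=0$, or that $t>-1$ and $\mu$ lies on a fixed ray in $\operatorname{Re}\mu>0$. Put $m_\mu=1+|\mu|^2r^2$. Then for $v\in C_c^2(0,\infty)$,
$$\sup r^{-t}\Big(|v|+\frac{|rv'|}{m_\mu}\Big)\le C\sup\frac{r^{2-t}|(\Delta_l-\mu^2)v|}{m_\mu},$$
with $C$ independent of $|\mu|$.

*Proof.* By scaling take $|\mu|\in\{0,1\}$. Put $F=(\mu^2-\Delta_l)v$ and normalize so that $|F|\le r^{t-2}m_\mu$. Let $i_l,k_l$ be the regular and decaying homogeneous solutions, suitably normalized. Then
$$v(r)=k_l(r)\int_0^ri_lF\tau^2d\tau+i_l(r)\int_r^\infty k_lF\tau^2d\tau.$$
Since $v$ has compact support, both integrands have total integral zero. Each integral may therefore be taken from either endpoint.

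For $\mu=0$ the solutions are multiples of $r^l$ and $r^{-l-1}$. Choose in each integral the endpoint at which the majorizing power is integrable.

For $|\mu|=1$ they are modified spherical Bessel functions, with
$$|i_l|\le Cr^l(1+r)^{-l-1}e^{r\operatorname{Re}\mu},\qquad |k_l|\le Cr^{-l-1}(1+r)^le^{-r\operatorname{Re}\mu}.$$
Applying $r\partial_r$ costs a factor $1+r$. Use the formula as written, except that for $r\le1$ and $t>l$ the second integral is taken from $0$. This gives $|v|+|rv'|/(1+r)\le Cr^t$. ∎

**Proposition 9.** For every $s$, every partial wave satisfies $|u(r)|\le C|r|^s$ for $c^{-2}\le|r|\le1$.

*Proof.* The case $s=-3/2$ is (4.2). Assume the claim for $s$. We prove it for every non-integer $t\le s+\frac12$.

By (4.2) and Proposition 7, the hypothesis extends to $c^{-2}/2\le|r|\le2$. By (4.4), $|f|\le Cc|r|^s$. By Cauchy's estimate, each derivative in the bounds for $u$ and $f$ costs a factor $1/|r|$.

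On $\operatorname{Ran}Q$ we have $|2c^2\mathcal N-1/r|\ge c^2$ for $|r|\ge c^{-2}$. So (4.3) gives $|Qu|\le C|r|^{s-1}/c$ for all partial waves. Hence (4.4) gives
$$|\Pi f|\le C|r|^{s-1}.\tag{4.9}$$

The operators $D_1,D_2$ commute and have equal squares. Thus $D_-=D_1-D_2$ annihilates the range of $D_1+D_2$. By (4.3), $D_-(wu+f)=0$. With $w_\infty=2c^2(1+k)$, it follows that
$$(2D_1-w_\infty)u=\mathcal Vu+(1-w^{-1}D_-)f,\qquad \mathcal V=-\frac1r-w^{-1}[D_-,w].$$
Apply
$$\mathcal L=\frac{2D_1+w_\infty}{4c^2}=\frac{\alpha_1\cdot p}{2c}+\frac{\beta_1+1+k}2.$$
With $\kappa^2=c^2k(k+2)$, we obtain
$$(p^2-\kappa^2)u=\mathcal L\mathcal Vu+\mathcal F,\qquad \mathcal F=\mathcal L(1-w^{-1}D_-)f.\tag{4.10}$$

Put $\nu=1/(c|r|)$. Since $|w|\ge c^2$, we have $|\mathcal V|+|r||\nabla\mathcal V|\le C(1+\nu)/|r|$. For $Rc^{-2}\le|r|\le1/R$, therefore,
$$|r|^2|\mathcal L\mathcal Vu|\le C|r|(1+\nu)^2(|u|+|ru'|)\le\frac CR(|u|+|ru'|).\tag{4.11}$$

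For all $k$ we have $|\mathcal F|\le C(1+\nu)^2c|r|^s$. If $k=0$, then $c^2/w=\frac12+O(\nu)$ and
$$\tfrac12(1+\beta_1)\big(1-\tfrac12(\beta_1-\beta_2)\big)=\Pi.$$
In that case $|\mathcal F|\le|\Pi f|+C(\nu+\nu^2)c|r|^s$. Using (4.9), we get for every $k$
$$\frac{|r|^2|\mathcal F|}{1+\kappa^2|r|^2}\le C|r|^s\Big(|r|+\frac1c\Big)\le C|r|^{s+1/2}.\tag{4.12}$$

If $k\ge1$ and $t\le-1$, the claim already follows from (4.2), because $u=Qu$. Otherwise restrict (4.10) to the rays $\arg r=\pm\varphi$, where $0<\varphi<\vartheta$. Lemma 8 applies to each of the finitely many spherical harmonic coefficients, with $\mu=\mp ie^{\pm i\varphi}\kappa$.

Apply the lemma to $\xi u$. Here the cutoff $\xi(|r|)$ is supported in $[Rc^{-2},1/R]$, equals $1$ on $[2Rc^{-2},1/(2R)]$, and has bounded derivatives in $\log|r|$. The inner cutoff errors are $O(c^{-m})$ for all $m$, by Proposition 7. The outer ones are bounded, by (4.2).

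For $R$ fixed and large, the term (4.11) is absorbed into the left side. Then (4.12) gives $|u|\le C|r|^t$ on both rays. The same bound holds where $\xi\ne1$, by Proposition 7 and (4.2). The maximum principle for $r^{-t}u$ extends it to the region between the rays. ∎

### 4.4 Conclusion

Letting $c\to\infty$ in Proposition 9 gives
$$P_J[\psi]_\zeta=O(r^s)\quad\text{as }r\to0,\qquad\text{for all }s,\ J\text{ and }\zeta\in\mathcal Z_a.\tag{4.13}$$

We extend this to all $\zeta\in\mathcal Z$ by induction over $s=-\frac12,\frac12,\frac32,\dots$. The first case holds because $\psi\in H^2\subset L^\infty_xL^2_y$.

Assume the bound for $s$, and let $a_\zeta(r)$ be a spherical harmonic coefficient of $[\psi]_\zeta$ of degree $l$. The Schrödinger equation and the Taylor expansion of $V'$ give $\Delta_la_\zeta=O(r^{s-1})$. Since $a_\zeta$ is bounded, variation of constants yields
$$a_\zeta(r)=\gamma(\zeta)r^l+O(r^{s+1}).$$
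If $l<s+1$, then $\gamma(\zeta)=\lim_{r\to0}r^{-l}a_\zeta(r)$ is continuous on $\mathcal Z$, by the Banach–Steinhaus theorem. By (4.13) it vanishes on the dense subspace $\mathcal Z_a$, so it is zero. This completes the induction.

We now use the theorem of Fournais, M. and T. Hoffmann-Ostenhof, and Østergaard Sørensen [5]. Near a point where $x_1=x_2$ and no other distance vanishes, every solution of $h\psi=E\psi$ has the form
$$\psi=\psi^{(1)}+|x_1-x_2|\,\psi^{(2)},$$
with $\psi^{(1)},\psi^{(2)}$ real analytic.

Near $(0,y_0)$ with $y_0\notin\mathcal X$, we thus have a convergent series $\psi(rn,y)=\sum_mr^m\psi_m(n,y)$. Apply (4.13) with arbitrary $J$ and arbitrary smooth $\zeta$ supported near $y_0$. It shows that every $\psi_m$ vanishes, so $\psi=0$ on an open set.

But $\psi$ is real analytic on the complement of the collision sets, and this complement is connected. Hence $\psi=0$, a contradiction. Theorem 1 is proved. ∎
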